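\documentclass[aps,prd,onecolumn,10pt,eqsecnum,nofootinbib,amsmath,amssymb]{revtex4-1}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eb}{\bar\eth}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Charges and Morphology of Higher Memory Effects to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higher memory effects are lasting imprints of gravitational waves that are described by the temporal moments of the Bondi news.
Each moment has a charge and a flux contribution, and the flux signal of order $n$ is expected to look like the $n$th derivative of a step.
These signals have been studied for $n\leq2$, where a binary black hole simulation only partly confirmed this expectation.
In this paper, we treat every $n$ analytically.
We give an exact generating function for all charges of a Kerr remnant with arbitrary displacement memory.
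It implies that, for generic transitions from a stationary state to Kerr, the expectation fails for every $n\geq2$ and the flux exceeds the charge at low frequencies.
No redefinition of the charges that is local on the sphere restores the expected shape, but we construct a nonlocal one that does so in the fully nonlinear theory.
The self-interaction of a radiative multipole then has a unique normal form, which is electric for even $n$ and magnetic for odd $n$, and whose non-oscillatory part is built from monotone steps.
We compute all five terms of this normal form for the mass quadrupole and use our results to analyze the two unexpected shapes found in the simulation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A burst of gravitational waves leaves freely falling observers permanently displaced~\cite{ZP,Christodoulou}.
This displacement memory is the zeroth temporal moment of the Bondi news.
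The first moment contains the spin and center-of-mass memories~\cite{PSZ,Nichols17,Nichols18}, and the second is the ballistic memory.
Grant and Nichols~\cite{GN} showed how Einstein's equations split each moment into a charge and a flux contribution.
From the second moment on, the evolution equations also contain ``pseudo-fluxes,'' which are nonlinear terms that survive when the news vanishes.

Grant and Mitman~\cite{GM} wrote out this splitting for $n\leq2$ and evaluated it for an equal-mass, non-spinning binary.
The displacement, spin, and magnetic ballistic fluxes gave the anticipated signals: a step, a bump, and the derivative of a bump.
The center-of-mass and electric ballistic fluxes did not.
The authors suggested two possible causes: quasi-normal ringing, or the lack of a correction to the charges like that of Wald and Zoupas~\cite{WZ}.
They also argued heuristically that the charge should dominate the flux at all higher orders.

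Siddhant, Grant, and Nichols computed the signals with $n\leq2$ in post-Newtonian theory and matched them to known terms in the radiative multipole moments~\cite{SGN24}.
More recently, they modeled the charge contributions for $n\leq2$ by transitions between stationary states and forecast their detectability~\cite{SGN26}.
The evolution equations are known explicitly a few orders further~\cite{BCFOS,Geiller}.
The all-orders recursion associated with $w_{1+\infty}$~\cite{FPR} departs from the full Einstein equations at $n=4$~\cite{Geiller}.
Related work on the final state includes the low-order charges of stationary regions~\cite{FN,SGN26}, the supertranslated Schwarzschild metric~\cite{CL}, and the first few orders of the Kerr metric near null infinity~\cite{Bai,Gaur}.

In this paper, we address the questions of Ref.~\cite{GM} for all $n$, using the untruncated Einstein equations.
\begin{enumerate}
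\item \emph{Which is larger, the charge or the flux?}
We compute every charge of a supertranslated Kerr remnant exactly.
For generic transitions from a stationary state to such a remnant, the flux signal of each order $n\geq2$ (pseudo-flux included) is the $(n-1)$th derivative of a step, and it dominates the charge signal at low frequencies.

\item \emph{Can a correction restore the expected morphology?}
A correction that is local on the sphere cannot.
We give a nonlocal one that removes all pseudo-fluxes, after which each flux signal is exactly the $n$th derivative of a step.

\item \emph{What do these steps look like?}
For the self-interaction of any multipole, we extend the Wald-Zoupas flux uniquely to all $n$.
The result alternates between electric and magnetic parity, and each pair of modes $\pm m$ with monotone phase produces monotone steps.
For the mass quadrupole, the series ends at $n=4$, with coefficients $1$, $3$, $-9/2$, $-4$, and $21/2$.
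\end{enumerate}

Section~\ref{sec:background} reviews the evolution equations and their ambiguities.
Section~\ref{sec:remnant} treats the remnant, and Sec.~\ref{sec:decomp} constructs the corrected decomposition.
Section~\ref{sec:results} gives results for binaries, and Sec.~\ref{sec:discussion} discusses their scope.

We use $G=c=1$ and the conventions of Ref.~\cite{GM} for the shear $\sigma$, the Weyl scalars $\psi_i$, and $\eth$.
In particular, $\eth\,{}_sY_{\ell m}=\sqrt{(\ell-s)(\ell+s+1)/2}\;{}_{s+1}Y_{\ell m}$, and the rescaled strain is $h=2\bar\sigma$.
Dots denote derivatives with respect to the retarded time $u$.
A field $q$ of spin weight $-2$ is electric if $\eth^2q$ is real and magnetic if it is imaginary.
We assume vacuum and a power series in $1/r$ near null infinity.

\section{Background} \label{sec:background}

\subsection{Evolution equations}

We use the Newman-Unti tetrad~\cite{NP62,NU}, which is parallel transported along the generators of the cones of constant $u$.
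The affine parameter $r$ is fixed by $\nabla_al^a=2/r+O(r^{-3})$.
The data on a cut are $\sigma$ and the aspects $Q_n$, defined by
\begin{equation}
Q_0=\psi_2+\sigma\dot{\bar\sigma},\qquad Q_1=\psi_1,\qquad \Psi_0=\sum_{n\geq2}\frac{Q_n}{r^{n+3}},
\end{equation}
so that $Q_2=\psi_0$.
They satisfy $\Im Q_0=-\Im\eth^2\bar\sigma$.
With $Q_{-1}\equiv\dot{\bar\sigma}$, the Bianchi identities read
\begin{equation} \label{eqn:evolution}
\dot Q_n=D_nQ_{n-1}+G_n.
\end{equation}
Here $D_0=-\eth^2$ and $D_1=D_2=\eth$.
For $n\geq3$, $D_n$ multiplies the modes of degree $\ell$ by $(\ell-n+1)(\ell+n)/[2(n-2)]$.
The first nonlinear terms are~\cite{NP68,GM}
\begin{equation} \label{eqn:G}
G_0=|\dot\sigma|^2,\quad
G_1=-\dot{\bar\sigma}\eth\sigma-3\sigma\eth\dot{\bar\sigma},\quad
G_2=3\sigma Q_0-3\sigma^2\dot{\bar\sigma},\quad
G_3=-4\eb(\sigma Q_1).
\end{equation}

For general $n$, we need only the structure that results from integrating the radial equations order by order~\cite{NU,GN,Geiller}.
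Each $G_n$ is a polynomial in $\sigma$, $\dot\sigma$, the aspects, their conjugates, and their angular derivatives.
It is covariant under rotations and reflections, and it has no constant or linear term.
Its length dimension is $n$, where $\dot\sigma$, $\sigma$, and $Q_k$ have dimensions $0$, $1$, and $k+1$.

\subsection{Signals and moments}

The operator $\Lambda_n=D_n\cdots D_0$ is invertible on modes with $\ell\geq\max(n,2)$.
For each $\ell\geq2$ and $0\leq n\leq\ell$, we can therefore define the spin-weight $-2$ fields $q_n=\Lambda_n^{-1}Q_n$ and $g_n=-\Lambda_n^{-1}G_n$, leaving the projection onto $\ell$ implicit.
Equation~\eqref{eqn:evolution} becomes
\begin{equation} \label{eqn:chain}
\dot q_n=q_{n-1}-g_n,\qquad q_{-1}=\dot{\bar\sigma}.
\end{equation}
Iterating this equation gives, for any $k\leq\ell$ and up to a constant,
\begin{equation}
\bar\sigma=\sum_{n=0}^kS_n+C_k,\qquad S_n\equiv\partial_u^{n-1}g_n,\qquad C_k\equiv\partial_u^kq_k,
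\end{equation}
where $S_0=\int g_0\,\ud u$.
We call $S_n$ and $C_n$ the flux and charge signals of order $n$.
Similarly, differentiating $\tilde q_k\equiv\sum_{n\leq k}(u_1-u)^{k-n}q_n/(k-n)!$ gives the moments of the news:
\begin{equation} \label{eqn:moments}
\mc N_k\equiv\int_{u_0}^{u_1}\frac{(u_1-u)^k}{k!}\dot{\bar\sigma}\,\ud u
=\Delta\tilde q_k+\sum_{n=0}^k\int_{u_0}^{u_1}\frac{(u_1-u)^{k-n}}{(k-n)!}\,g_n\,\ud u.
\end{equation}
The pseudo-flux $g_n^0$ is $g_n$ with the news set to zero.

A region is \emph{stationary} if $\sigma$ and the aspects are constant in it.
In such a region $\eth Q_0=0$.
Since $\Im Q_0$ has zero mean, $Q_0=-M$ is then a real constant, and $\sigma=\eth^2T$ for a real function $T$.
A \emph{step} is a function of $u$ that is constant before and after some finite interval.
Its \emph{height} is the difference of the two constants.

\subsection{Ambiguities}

Equation~\eqref{eqn:chain} keeps its form under
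\begin{equation} \label{eqn:correction}
q_n\to q_n+b_n,\qquad g_n\to g_n-\dot b_n+b_{n-1},\qquad b_{-1}=0.
\end{equation}
By a \emph{correction}, we mean a choice of covariant polynomials $b_n$ in $\sigma$, the aspects, and their conjugates, of dimension $n+1$ and with no constant or linear term.
They may involve $\eth$, $\eb$, and projections onto fixed $\ell$.
Every variable has dimension at least one, so $b_0=0$.
A correction is \emph{local} if $b_n=\Lambda_n^{-1}B_n$, where $B_n$ is independent of $\ell$ and contains no projections.
These are the corrections considered in Ref.~\cite{GM}.

The Wald-Zoupas choice is the local correction $B_1=(\bar\sigma\eth\sigma+3\sigma\eth\bar\sigma)/2$.
It replaces $G_1$ with
\begin{equation} \label{eqn:WZ}
\hat{\mc F}_1=\tfrac12(\bar\sigma\eth\dot\sigma+3\dot\sigma\eth\bar\sigma)-(\sigma\longleftrightarrow\dot\sigma).
\end{equation}
By Eq.~\eqref{eqn:correction}, it also adds $-\eth B_1$ to $G_2$, as in Refs.~\cite{SGN24,SGN26}.

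\subsection{Highest-weight harmonics}

A covariant map can often be fixed by evaluating it on one complex harmonic.
Let $z=\sin\theta\,e^{i\phi}$ and $\xi=\eth z/z$.
From $\eth^2z=0$, $\eb\eth z=-z$, and $2\eth z\,\eb z=-z^2$, we find
\begin{equation} \label{eqn:highest}
\eth(z^\ell\xi^s)=(\ell-s)\,z^\ell\xi^{s+1},\qquad
\eb(z^\ell\xi^s)=-\tfrac12(\ell+s)\,z^\ell\xi^{s-1}.
\end{equation}
For $|s|\leq\ell$, the function $z^\ell\xi^s$ is a multiple of ${}_sY_{\ell\ell}$.

\section{Charges of the Remnant} \label{sec:remnant}

\subsection{All aspects of a supertranslated Kerr black hole}

Consider a Kerr black hole of mass $M>0$ and spin parameter $a$, in Boyer-Lindquist coordinates $(t,R,\Theta,\Phi)$.
Define $y=a\cos\Theta$, $\zeta=R-iy$, and $\Sigma=|\zeta|^2$.
The Bondi frame in which the black hole is at rest with shear $\sigma=\eth^2T$ has
\begin{equation}
u=t-R_*+T(\Theta,\Phi)+O(1/R),
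\end{equation}
where $R_*$ is the tortoise coordinate.
The Bondi angles $(\theta,\phi)$ are the limits of $(\Theta,\Phi)$ along the generators.
It is useful to introduce
\begin{equation}
W=T-ia\cos\theta,\qquad w=\eth\eb W,\qquad v=\eth W\,\eb W.
\end{equation}

The generator with tangent $l_a=-\nabla_au$ has $l_t=-1$ and $l_\Phi=-\partial_\phi T$, and $l_\Theta\to-\partial_\theta T$ at infinity.
Its Carter constant is therefore
\begin{equation}
\mc K=(\partial_\theta T)^2+(\csc\theta\,\partial_\phi T+a\sin\theta)^2=2|\eth W|^2.
\end{equation}
With $P=a^2+a\,\partial_\phi T$, the geodesic equations~\cite{Carter} become
\begin{equation} \label{eqn:geodesic}
\Sigma\,\partial_rR=\sqrt{(R^2+P)^2-\mc K(R^2-2MR+a^2)},\qquad
\Sigma\,\partial_r(\Sigma\,\partial_ry)=y\,(2P-\mc K-2y^2).
\end{equation}
Since $\Sigma l^R=R^2+O(1)$, and the angular components of $\Sigma l^a$ tend to minus the gradient of $T$, the expansion is $\nabla_al^a=2/R-2\eth\eb T/R^2+O(R^{-3})$.
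This fixes the origin of $r$.
The conditions as $r\to\infty$ are thus
\begin{equation} \label{eqn:bc}
R-r\to-\eth\eb T,\qquad y\to a\cos\theta,\qquad \Sigma\,\partial_ry\to a\sin\theta\,\partial_\theta T.
\end{equation}
By Eq.~\eqref{eqn:geodesic}, each of these three quantities has an $r$-derivative that is $O(r^{-2})$.
Their series in $1/r$ are therefore determined recursively, with coefficients that are polynomials in $M$, $a$, and derivatives of $T$.

The Weyl spinor of Kerr is a constant multiple of $\zeta^{-5}\kappa_{(AB}\kappa_{CD)}$, where $\kappa_{AB}$ is the Killing spinor.
Walker and Penrose~\cite{WP} showed that $\kappa_{AB}o^Ao^B$ is constant along a null geodesic whose tangent spinor $o^A$ is parallel transported.
It follows that $\zeta^5\Psi_0$ is independent of $r$.
(This observation is familiar from the study of Penrose limits~\cite{HSS}.)

To find the constant, we compare with the Kinnersley tetrad, in which the only nonzero Weyl scalar is $-M/\zeta^3$.
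At large $r$, the spinor $o^A$ differs from its Kinnersley counterpart by a null rotation.
Up to a sign, the parameter of this rotation is
\begin{equation}
l_am_{\rm K}^a=\frac{ia\sin\Theta\,l_t+l_\Theta+i\csc\Theta\,l_\Phi}{\sqrt2\,\bar\zeta}=\frac{\eth W}{r}+O(r^{-2}).
\end{equation}
A null rotation with parameter $c$ produces $\Psi_1=3c\Psi_2$ and $\Psi_0=6c^2\Psi_2$.
The sign of $c$ is fixed by $\dot Q_2=0$, which reads $\eth Q_1=3M\sigma$.
We conclude that \emph{all aspects of the remnant are given exactly by}
\begin{equation} \label{eqn:kerr}
Q_0=-M,\qquad Q_1=3M\,\eth W,\qquad
\sum_{n\geq2}\frac{Q_n}{r^{n+3}}=-\frac{6M(\eth W)^2}{\zeta(r)^5},
\end{equation}
\emph{with $\zeta(r)$ determined by Eqs.~\eqref{eqn:geodesic} and~\eqref{eqn:bc}.}
This includes the modes $\ell=n$ of $Q_n$, which stationarity alone does not fix.

If $M$ is set to zero in Eq.~\eqref{eqn:geodesic}, the generator is the straight line $\mathbf x=(r-\eth\eb T)\,\mathbf n+\nabla T$, where $\mathbf n$ is the unit radial vector and $\nabla$ is the gradient on the sphere.
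In this case $\zeta^2=(\mathbf x-ia\hat{\mathbf z})^2$.
Restoring $M$ first changes $\partial_rR$ by $M\mc K/r^3$, and so
\begin{equation} \label{eqn:zeta}
\zeta=\sqrt{(r-w)^2+2v}-\frac{M|\eth W|^2}{r^2}+O(Mr^{-3}).
\end{equation}
For example, $Q_2=-6M(\eth W)^2$, and
\begin{equation}
Q_3=5w\,Q_2,\qquad Q_4=(15w^2-5v)\,Q_2,\qquad Q_5=\left(35w^3-35vw+5M|\eth W|^2\right)Q_2.
\end{equation}
As checks, $\eth Q_2+4\sigma Q_1=0$, so that $\dot Q_3=0$.
Moreover, $Q_3=-10M\eb[(\eth W)^3]$ has no $\ell=2$ part, so the Newman-Penrose constants~\cite{NP68} vanish for every $T$.

\subsection{Charge versus flux} \label{sec:versus}

Consider a transition from any stationary region with $\sigma=0$ to the remnant above.
The final shear is then the displacement memory.

We first show that $g_n=0$ initially.
Suppose that $Q_k$ contains only modes $\ell\leq k$ for all $k\leq n-2$.
With zero shear and news, each term of $G_n$ is a product of at least two aspects $Q_{k_i}$ with $\sum(k_i+1)=n$.
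It therefore contains only $\ell\leq n-2$, which gives $g_n=0$.
Equation~\eqref{eqn:evolution} then shows that $Q_{n-1}$ has no modes with $\ell\geq n$, completing the induction.

In the final region, Eq.~\eqref{eqn:chain} gives $g_n=q_{n-1}$.
Hence $g_n$ is itself a step, with height
\begin{equation} \label{eqn:height}
\Delta g_n=\Lambda_{n-1}^{-1}Q_{n-1}^{\rm Kerr}\qquad(\ell\geq n).
\end{equation}
Suppose that $T$ has finitely many modes, the highest having degree $j\geq2$.
We claim that \emph{the height~\eqref{eqn:height} is nonzero at $\ell=(n-1)j$ for every $n\geq2$.}

It suffices to show that $Q_k$ has a nonzero part with $\ell=kj$ for all $k\geq1$.
This is clear for $k=1$.
For $k\geq2$, the ratio $Q_k/M$ is a homogeneous covariant polynomial of degree $k$ in $M$, the spin vector, and $T$.
These have harmonic degrees $0$, $1$, and at most $j$.
The part with $\ell=kj$ can therefore only come from $k$ factors of the highest part $T_j$ of $T$.
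The representation $kj$ occurs once in this product.
If $T_j$ is regarded as a binary form, the projection onto it is the $k$th power of that form, which is nonzero.

It remains to check that the coefficient of this projection is nonzero.
Setting $W=z^j$ and $M=0$ in Eq.~\eqref{eqn:zeta}, and using Eq.~\eqref{eqn:highest}, gives
\begin{equation}
\zeta^2=\left[r+\tfrac12j(j-1)z^j\right]\left[r+\tfrac12j(j+3)z^j\right].
\end{equation}
Both numerical coefficients are positive.
All terms at a given order in the binomial expansion of $\zeta^{-5}$ thus have the same sign, which proves the claim.

For fixed $M$, $a$, and $n$, the height is consequently a nonzero continuous polynomial in $T$, so its zero set is closed and nowhere dense.
By the Baire theorem, the heights are also nonzero for all $n\geq2$ for generic smooth $T$.

In any mode with $\Delta g_n\neq0$, the flux signal $S_n$ is the $(n-1)$th derivative of a step of nonzero height.
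The charge signal $C_n$ is the $n$th derivative of the step $q_n$.
Their Fourier transforms at frequency $\Omega$ therefore obey
\begin{equation} \label{eqn:lowfreq}
\hat S_n=(-i\Omega)^{n-2}\left[\Delta g_n+O(\Omega)\right],\qquad \hat C_n=O(\Omega^{n-1}).
\end{equation}
Thus \emph{$S_n$ is not the $n$th derivative of a step, and it dominates $C_n$ as $\Omega\to0$.}

The value of $\Delta g_2$ requires only that $G_2=3\sigma\psi_2$ vanish in the past.
This holds for a quasicircular binary in the frame where $\sigma\to0$ at early times.
For an electric shear, $\eth^4\bar\sigma=(\ell+2)!\,\sigma/[4(\ell-2)!]$.
For a binary whose remnant has mass $M$ and no recoil, we obtain the exact sum rule
\begin{equation} \label{eqn:sumrule}
\int_{-\infty}^\infty(S_2)_{\ell m}\,\ud u=-12M\,\frac{(\ell-2)!}{(\ell+2)!}\,\Delta\bar\sigma_{\ell m}.
\end{equation}
Here $S_2$ is the total signal from the fluxes called $\mc F_{2,0}$ and $\mc F_{2,1}$ in Ref.~\cite{GM}.
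For $\ell=2$, its area is $-M/2$ times the displacement memory.

\subsection{Local corrections do not suffice} \label{sec:nogo}

Now apply any local correction, and take a Schwarzschild remnant with a small memory.
By its dimension, $B_1$ is quadratic in $\sigma$, $Q_0$, and their conjugates.
By covariance, it vanishes in the initial region.
In the final region, its part linear in $T$ is $M$ times a covariant differential operator from spin weight $0$ to $1$.
Commuting $\eth$ and $\eb$ puts this part in the form $M\eth\,p(\eth\eb)T$, where $p$ is a polynomial.
The corrected height then satisfies
\begin{equation}
\eth^4\Delta g_2=-3M\sigma-\eth B_1=-M\eth^2\left[3+p(\eth\eb)\right]T+O(T^2).
\end{equation}

Since $B_1$ depends on $T$ only through the shear, it vanishes when $T$ has $\ell=1$.
This means that $p(-1)=0$, so $3+p$ is not the zero polynomial.
Therefore \emph{after any local correction, $\Delta g_2\neq0$ for a small memory of degree $\ell$, for all but finitely many $\ell$.}

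\section{Corrected ``Charge'' and ``Flux'' Decomposition} \label{sec:decomp}

\subsection{Removing the pseudo-fluxes} \label{sec:remove}

We now allow corrections that are nonlocal on the sphere, as is done in constructing supertranslation-invariant angular momenta~\cite{CWWY}.
They remain functions of the data on a single cut.

Let $\mc V$ be the time derivative with the news set to zero.
It is the derivation that commutes with angular operators and satisfies
\begin{equation}
\mc V\sigma=\mc VQ_0=0,\qquad \mc VQ_n=D_nQ_{n-1}+G_n\big|_{\dot\sigma=0}\quad(n\geq1).
\end{equation}
It lowers the dimension by one and never lowers the polynomial degree of a term.
For each $\ell$, define
\begin{equation} \label{eqn:recursion}
b_\ell=0,\qquad b_{n-1}=\mc Vb_n-g_n^0\quad(n=\ell,\ldots,1).
\end{equation}
By induction, $b_n$ has dimension $n+1$, contains no news, and has no constant or linear term.
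It is therefore a correction, and in particular $b_0=0$.
Denoting corrected quantities with primes, Eq.~\eqref{eqn:correction} gives
\begin{equation} \label{eqn:gprime}
g_0'=g_0,\qquad g_n'=(g_n-g_n^0)-(\dot b_n-\mc Vb_n).
\end{equation}

Both brackets in Eq.~\eqref{eqn:gprime} vanish on any cut where the news vanishes.
Hence \emph{no pseudo-flux remains at any order, and for every burst of news of finite duration, $S_n'$ is the $n$th derivative of the step $\int g_n'\,\ud u$.}
This requires neither stationarity nor weak fields, and it leaves the displacement memory unchanged.

In a stationary region, Eq.~\eqref{eqn:chain} now gives
\begin{equation} \label{eqn:vanish}
q_n'=0\qquad(0\leq n<\ell).
\end{equation}
For a transition between stationary regions, Eq.~\eqref{eqn:moments} then shows that the modes $\ell>n$ of $\mc N_n$ come entirely from fluxes.
The mode $\ell=n$ has the additional term $\Delta q_n$, whose final value is given by Eq.~\eqref{eqn:kerr}.

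As an example, for $\ell=2$ we find $b_1=-3\eth^{-4}(\sigma Q_0)$, and so
\begin{equation}
g_1'=\eth^{-3}G_1+3\eth^{-4}\partial_u(\sigma Q_0),\qquad g_2'=-3\eth^{-4}(\sigma^2\dot{\bar\sigma}).
\end{equation}
The bump in Eq.~\eqref{eqn:sumrule} has been reassigned to the first moment, where a bump is expected.

\subsection{Normal form for the self-interaction of a multipole} \label{sec:normal}

The steps just constructed need not be monotone, and further corrections are still possible.
We use this freedom to fix the terms quadratic in a given multipole.

A radiative multipole of degree $\ell_0$ is a linearized solution, purely electric or purely magnetic, of the form
\begin{equation}
\bar\sigma=x_0,\qquad q_i=x_i\quad(-1\leq i\leq\ell_0),\qquad \dot x_i=x_{i-1}.
\end{equation}
The field $x_{\ell_0}(u)$ of degree $\ell_0$ is arbitrary.
The higher aspects vanish, which is consistent because $D_{\ell_0+1}$ annihilates this degree.
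The \emph{self-interaction} $g_n^{[2]}$ is the quadratic part of the polynomial $g_n$ evaluated on these data.

For each $\ell\leq2\ell_0$, there is one covariant bilinear map from two copies of the multipole to degree $\ell$, up to scale.
For larger $\ell$ there is none.
We write its value on $(x_i,x_k)$ as $[i,k]$.
The symmetry of the Clebsch-Gordan coefficients and the product rule give
\begin{equation} \label{eqn:bracket}
[i,k]=(-1)^\ell[k,i],\qquad \partial_u[i,k]=[i-1,k]+[i,k-1].
\end{equation}
The product of two fields of equal parity is even under inversion.
Thus $[i,k]$ is electric for even $\ell$ and magnetic for odd $\ell$.

By dimensional analysis, $g_n^{[2]}$ is a combination of the $[i,k]$ with $i+k=n-2$.
Likewise, $b_n^{[2]}$ is a combination of those with $i+k=n-1$ and $0\leq i,k\leq\ell_0$.
Any such combination comes from a correction: one replaces $x_i$ with the corresponding multipole of $q_i'$.

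We claim that \emph{there is a unique choice of the $b_n^{[2]}$ for which}
\begin{equation} \label{eqn:normal}
g_n^{[2]}=
\begin{cases}
c_{n\ell}\,[p-1,p-1], & n=2p\text{ and $\ell$ even},\\
c_{n\ell}\,[p-1,p], & n=2p+1\text{ and $\ell$ odd},\\
0, & n-\ell\text{ odd}.
\end{cases}
\end{equation}
\emph{In particular, the constants $c_{n\ell}$ do not depend on the decomposition from which one starts.}

For existence, suppose that $b_{n-1}$ has been chosen.
By Eq.~\eqref{eqn:bracket}, any two neighboring terms $[i-1,k]$ and $[i,k-1]$ in $g_n^{[2]}+b_{n-1}^{[2]}$ are opposite, up to the derivative of an allowed $b_n^{[2]}$.
All terms can therefore be moved to the middle one, $[p-1,p-1]$ or $[p-1,p]$.
This term is available because $n\leq\ell\leq2\ell_0$.
When $n-\ell$ is odd, it can be dropped, since $[p-1,p-1]=0$ for odd $\ell$ and $[p-1,p]=\frac12\partial_u[p,p]$ for even $\ell$.

For uniqueness, let $b_n$ relate two decompositions of the form~\eqref{eqn:normal}, and assume inductively that $b_{n-1}^{[2]}=0$.
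If $n-\ell$ is odd, then $\partial_ub_n^{[2]}=0$ immediately.
If $n-\ell$ is even, $\partial_ub_n^{[2]}$ is a multiple of the middle term.
In this case, the linear functional $[i,k]\mapsto(-1)^i$ respects the exchange symmetry, annihilates total derivatives, and is nonzero on the middle term.
So again $\partial_ub_n^{[2]}=0$.
Because $x_{\ell_0}$ is arbitrary and can be switched on from zero, this forces $b_n^{[2]}=0$.

This normal form is compatible with Sec.~\ref{sec:remove}.
Start from the primed decomposition, and apply the further correction for any finite set of multipoles.
Each added term has $i+k\leq2\ell_0-1$, so it contains a factor $q_i'$ with $i<\ell_0$.
By Eq.~\eqref{eqn:vanish}, it vanishes in stationary regions.
The full nonlinear flux signals thus remain $n$th derivatives of steps for all transitions between stationary regions.

Equation~\eqref{eqn:normal} says that \emph{a single multipole sources only electric memory at even orders and only magnetic memory at odd orders}, whatever its time dependence.
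At $n=1$, the antisymmetry of Eq.~\eqref{eqn:WZ} shows that the Wald-Zoupas flux already has this form.

Finally, consider the non-oscillatory ($m=0$) part of Eq.~\eqref{eqn:normal}.
It is a sum over pairs of modes $x_i^{\pm m}$, and definite parity implies $x_i^{-m}=\pm\overline{x_i^m}$.
Each pair therefore contributes a constant multiple of
\begin{equation} \label{eqn:fn}
|x_{p-1}^m|^2\quad(n=2p),\qquad
\Im\!\left(\overline{x_{p-1}^m}\,x_p^m\right)=-|x_p^m|^2\,\partial_u\arg x_p^m\quad(n=2p+1).
\end{equation}
Its signal is thus \emph{the $n$th derivative of a monotone function: always for even $n$, and for odd $n$ whenever the phase of $x_p^m$ is monotone.}

\section{Results for Binaries} \label{sec:results}

\subsection{All higher memories of the mass quadrupole}

We now take an electric multipole with $\ell_0=2$, so that $n\leq\ell\leq4$.
Since $\eth\bar x_i=0$, the factors of $\eth$ in Eq.~\eqref{eqn:G} can be moved outside the products.
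Using $Q_0=-\eth^2x_0$ and $Q_1=-\eth^3x_1$, we find, before any correction,
\begin{equation} \label{eqn:raw}
\eth^2g_0^{[2]}=|x_{-1}|^2,\quad
\eth^2g_1^{[2]}=-3\bar x_0x_{-1},\quad
\eth^2g_2^{[2]}=-3|x_0|^2,\quad
\eth^2g_3^{[2]}=-4\bar x_0x_1.
\end{equation}

The last flux has only $\ell=4$.
It can be found from the complexified solution $x_i=\eb^2(\chi_iz^2)$, $\bar x_i=\eth^2(\chi_iz^2)$, where the $\chi_i$ are functions of $u$.
Then $\bar x_ix_k=\chi_i\chi_kz^4$.
To second order, the Bianchi identities~\cite{NP62,NU} that we need are
\begin{subequations} \label{eqn:bianchi}
\begin{align}
(\partial_r+4/r)\Psi_1&=r^{-1}(\eb+\bar\varsigma\eth)\Psi_0+\bar\varpi\,\partial_r\Psi_0, \label{eqn:bianchi_r}\\
(\partial_u+U\partial_r+\mu-4\gamma)\Psi_0&=r^{-1}(\eth+\varsigma\eb)\Psi_1+\varpi\,\partial_r\Psi_1-6\tau\Psi_1+3\sigma_{\rm NP}\Psi_2+O(r^{-8}). \label{eqn:bianchi_u}
\end{align}
\end{subequations}
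Here $\sigma_{\rm NP}$, $\tau$, $\gamma$, and $\mu$ are spin coefficients, and we have used $\tau=\bar\alpha+\beta$.
The functions $U$ and $\varpi$ are the radial components of $n^a$ and $m^a$, and $\varsigma$ is the deformation of the angular part of $m^a$.

These coefficients are needed only to first order, where the radial equations are
\begin{equation}
\begin{gathered}
\partial_r(r^2\sigma_{\rm NP})=r^2\Psi_0,\quad \partial_r\varsigma=\sigma_{\rm NP},\quad \partial_r(r\tau)=r\Psi_1,\quad \partial_r(r\varpi)=-r\tau,\\
\partial_r(r^3\Psi_2)=r^2\eb\Psi_1,\quad \partial_r(r\mu)=r\Psi_2,\quad \partial_r\gamma=\Psi_2+O(r^{-4}),\quad \partial_rU=-\gamma-\bar\gamma,
\end{gathered}
\end{equation}
with $r^2\sigma_{\rm NP}\to\sigma$ and $r\varpi\to\eb\sigma$.
We use Eq.~\eqref{eqn:highest} and suppress the factors $z^\ell\xi^s$.
To the required order in $1/r$, the solution is
\begin{equation}
\begin{gathered}
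\Psi_0=-\frac{12\chi_2}{r^5},\qquad
\Psi_1=-\frac{12\chi_1}{r^4}-\frac{24\chi_2}{r^5},\qquad
\Psi_2=-\frac{6\chi_0}{r^3}-\frac{18\chi_1}{r^4}-\frac{18\chi_2}{r^5},\\
\sigma_{\rm NP}=\frac{2\chi_0}{r^2}+\frac{6\chi_2}{r^4},\qquad
\varsigma=-\frac{2\chi_0}{r},\qquad
\tau=\frac{6\chi_1}{r^3},\qquad
\varpi=-2\bar\varpi=-\frac{4\chi_0}{r}+\frac{6\chi_1}{r^2},\\
U=-\frac12+\frac{6\chi_0}{r},\qquad
\gamma=\frac{3\chi_0}{r^2},\qquad
\mu=-\frac1{2r}+\frac{6\chi_0}{r^2}.
\end{gathered}
\end{equation}

Equation~\eqref{eqn:bianchi_r} adds $-60\chi_0\chi_2/r^6$ to $\Psi_1$.
The coefficient of $r^{-7}$ in Eq.~\eqref{eqn:bianchi_u} receives contributions from this addition, from $\varsigma$, $\varpi$, $\tau$, and $\sigma_{\rm NP}$, and from the left-hand side.
In that order,
\begin{equation}
G_4^{[2]}=-180\chi_0\chi_2-72\chi_0\chi_2+(288\chi_1^2-480\chi_0\chi_2)+432\chi_1^2-216\chi_0\chi_2-432\chi_0\chi_2.
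\end{equation}
On these harmonics, $D_1,\ldots,D_4$ act as $4$, $3$, $7$, and $2$.
Dividing by their product gives
\begin{equation}
\eth^2g_4^{[2]}=\tfrac{30}{7}|x_1|^2-\tfrac{115}{14}\bar x_0x_2.
\end{equation}
As a check, the coefficients of $r^{-5}$ and $r^{-6}$ are $-36\chi_0^2$ and $-336\chi_0\chi_1$, which reproduce Eq.~\eqref{eqn:raw}.

The normal form is reached with $\eth^2b_1=-\frac32|x_0|^2$, $b_2=0$, $\eth^2b_3=-2|x_1|^2$, and $\eth^2b_4=-\frac{115}{14}\bar x_1x_2$.
The complete set of flux signals is then
\begin{equation} \label{eqn:tower}
\eth^2\sum_n\dot S_n^{[2]}=|x_{-1}|^2+3i\,\partial_u\Im(\bar x_{-1}x_0)-\frac92\,\partial_u^2|x_0|^2-4i\,\partial_u^3\Im(\bar x_0x_1)+\frac{21}2\,\partial_u^4|x_1|^2,
\end{equation}
where the term with $\partial_u^n$ is projected onto $\ell\geq\max(n,2)$.

The sum of these terms can be compared with Blanchet's quadrupole-quadrupole waveform in harmonic coordinates~\cite{Blanchet}, extending the comparison made for $n\leq2$ in Ref.~\cite{SGN24}.
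Write $M_k$ for the $k$th derivative of the quadrupole moment, and leave symmetric trace-free products implicit.
His contribution to the radiative hexadecapole is
\begin{multline}
\frac25\int M_3M_3\,\ud u-\frac{21}5M_5M_0-\frac{63}5M_4M_1-\frac{102}5M_3M_2\\
=\frac25\left[\int M_3M_3\,\ud u-\frac92\partial_u(M_2M_2)+\frac{21}2\partial_u^3(M_1M_1)-\frac{21}2\partial_u^4(M_1M_0)\right].
\end{multline}
The last term has the form of the charge signal $C_4$.
The others independently confirm the coefficients $-9/2$ and $21/2$.

\subsection{Magnitudes}

For a non-precessing binary dominated by $h_{22}=\bar h_{2,-2}$, let $I$ be the $(2,2)$ mode of $2x_1$, so that $\dot I=h_{22}$.
The quantities in Eq.~\eqref{eqn:fn} are proportional to
\begin{equation}
f_0=|\dot h_{22}|^2,\quad f_1=\Im(\dot{\bar h}_{22}h_{22}),\quad f_2=|h_{22}|^2,\quad f_3=\Im(\bar h_{22}I),\quad f_4=|I|^2.
\end{equation}
We insert ${}_{-2}Y_{2,\pm2}=\sqrt{5/(64\pi)}\,(1\pm\cos\theta)^2e^{\pm2i\phi}$ into Eq.~\eqref{eqn:tower} and expand in Legendre polynomials.
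The non-oscillatory flux contributions to the strain are
\begin{subequations} \label{eqn:modes}
\begin{align}
\dot h_{20}^{\rm flux}&=\frac17\sqrt{\frac5{6\pi}}\left(f_0-\frac92\partial_u^2f_2\right),\\
\dot h_{30}^{\rm flux}&=\frac{i}{4\sqrt{210\pi}}\left(3\,\partial_uf_1-4\,\partial_u^3f_3\right),\\
\dot h_{40}^{\rm flux}&=\frac1{252\sqrt{10\pi}}\left(f_0-\frac92\partial_u^2f_2+\frac{21}2\partial_u^4f_4\right).
\end{align}
\end{subequations}
The first terms are the usual displacement and spin memory signals.

The amounts accumulated over any interval are not independent.
By the Cauchy-Schwarz inequality,
\begin{equation}
\left(\int f_1\,\ud u\right)^2\leq\int f_0\,\ud u\int f_2\,\ud u,\qquad
\left(\int f_3\,\ud u\right)^2\leq\int f_2\,\ud u\int f_4\,\ud u,
\end{equation}
with equality for a monochromatic wave.
The displacement and spin fluxes therefore bound the ballistic flux from below.

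For a single quasi-normal mode, $I\propto e^{-i\omega u}$, and every $f_n$ decays at the rate $2|\Im\omega|$.
Let $\epsilon=(2\Im\omega)^2/|\omega|^2$.
In Eq.~\eqref{eqn:modes}, the terms of orders $2$ and $4$ are then $-9\epsilon/2$ and $21\epsilon^2/2$ times the displacement term.
The term of order $3$ is $-4\epsilon/3$ times the spin term.
The remnant of an equal-mass, non-spinning binary has $M\omega\approx0.53-0.081i$, for which these three ratios are about $-0.41$, $0.09$, and $-0.12$.
The higher signals are thus not strongly suppressed relative to the memory that is still accumulating during the ringdown.

\subsection{The two unexpected morphologies}

Consider first the center-of-mass flux.
In the binary of Ref.~\cite{GM}, symmetry makes every even $\ell$ purely electric and every odd $\ell$ purely magnetic.
By Eq.~\eqref{eqn:normal}, no single $\ell$ contributes to the electric part of $\hat{\mc F}_1$, regardless of which quasi-normal modes it contains.
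A correction can only add a total derivative to this flux.

What remains in the $m=0$ modes is a sum of Wronskians of different multipoles, as in the expansion of Ref.~\cite{Nichols18}.
Writing $h_{\ell'm}=\eta\,h_{\ell m}$ and $\nu=-\partial_u\arg h_{\ell m}$, these are
\begin{equation}
\Re\left(\bar h_{\ell m}\dot h_{\ell'm}-\dot{\bar h}_{\ell m}h_{\ell'm}\right)=|h_{\ell m}|^2\left(\Re\dot\eta+2\nu\Im\eta\right).
\end{equation}
They vanish for modes with a constant real ratio, and they have no definite sign.
The center-of-mass flux therefore measures the drift in amplitude and the lag in phase between multipoles.
Unlike the spin flux, it has no leading term that would make it a single bump.

Next consider the cubic flux $\mc F_{2,0}=-3\sigma^2\dot{\bar\sigma}$.
We keep the whole $\ell=2$ shear of this binary,
\begin{equation}
\bar\sigma=H\,{}_{-2}Y_{22}+\bar H\,{}_{-2}Y_{2,-2}+Z\,{}_{-2}Y_{20},
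\end{equation}
where $Z$ is real and contains the memory.
With $c=\cos\theta$ and $\nu=-\partial_u\arg H$, the axisymmetric part of $\sigma^2\dot{\bar\sigma}$ is
\begin{equation}
\frac{5\,{}_2Y_{20}}{64\pi}\left[2Z\,\partial_u|H|^2\,(1+6c^2+c^4)-16iZ\nu|H|^2(c+c^3)+\dot Z\,(2|H|^2+6Z^2)(1-c^2)^2\right].
\end{equation}
The averages of $c^2$ and $c^4$ with weight $(1-c^2)^2$ are $1/7$ and $1/21$, and so
\begin{equation}
(\mc F_{2,0})_{20}=-\frac5{28\pi}\left(5Z\,\partial_u|H|^2+2\dot Z|H|^2+6Z^2\dot Z\right),\qquad
(\mc F_{2,0})_{30}=\frac{5i}{\sqrt7\,\pi}\,Z\nu|H|^2.
\end{equation}

The magnetic flux has one sign as long as $Z$ and $\nu$ do, consistent with the shape reported in Ref.~\cite{GM}.
The electric flux contains $Z\,\partial_u|H|^2$, which changes sign at the peak of the waveform even without any ringing.
This term is removed by the local correction $\psi_0\to\psi_0+\frac54\sigma^2\bar\sigma$.
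The $(3,0)$ mode is unchanged by it, while
\begin{equation}
\left[\mc F_{2,0}+\tfrac54\partial_u(\sigma^2\bar\sigma)\right]_{20}=\frac{15}{56\pi}\,\dot Z\left(2|H|^2+Z^2\right).
\end{equation}
For $\ell=2$ radiation, the corrected flux has the sign of $\dot Z$.
Its signal is the second derivative of a monotone function precisely when $Z$ is monotone.

\section{Discussion} \label{sec:discussion}

We have extended the analysis of higher memory signals from $n\leq2$ to every order.
Equation~\eqref{eqn:kerr} gives all charges of the remnant in terms of its mass, spin, position, and displacement memory.
These charges obstruct the expected morphology, and the correction~\eqref{eqn:recursion} removes the obstruction exactly.
The correction anticipated in Ref.~\cite{GM} therefore exists, although it cannot be local on the sphere.
Like any correction, it only redistributes a fixed waveform, whereas the constants $c_{n\ell}$ are independent of such choices.

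Our results have three limitations.
First, stationarity is an idealization.
Applying Eq.~\eqref{eqn:height} at order $n$ requires the aspects through that order to settle down, which we have assumed.
An inspiral is also not stationary in the past, and so we have stated only the sum rule~\eqref{eqn:sumrule} for binaries.

Second, Eq.~\eqref{eqn:lowfreq} concerns low frequencies, which determine the lasting offsets.
It does not contradict the ordering by $L^2$ norm in Ref.~\cite{GM}, which includes the oscillations of the charges.

Third, uniqueness and monotonicity apply to the self-interaction of a multipole.
Couplings between different multipoles, and couplings to the mass, spin, and accumulated memory, are included in Sec.~\ref{sec:remove} but need not have a definite sign.
Measuring their size in a merger requires numerical data.
The sum rule~\eqref{eqn:sumrule} and the late-time values~\eqref{eqn:kerr} provide exact tests for such data, in particular for the scalars $\psi_0$ and $\psi_1$.

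\end{document}
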